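\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\LD}{\mathcal{L}_{\partial}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\almost}[1]{(\forall^{\mu}#1)\,}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\SCVH}{\mathrm{SCVH}^{\mathcal{G}}_{p,e}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title{Groups in separably closed valued fields,\\ without group chunks}
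\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Rideau-Kikuchi: a group with a definable generic, interpretable in a separably closed valued field of finite imperfection degree, embeds definably in a group interpretable in the algebraic closure. The target is constructed directly, as a group of permutations of a definable set of germs.
\end{abstract}

Pillay \cite{Pil} proved that differential algebraic groups embed in algebraic groups, and Bouscaren and Delon \cite{BD} described the groups definable in separably closed fields of finite imperfection degree. Both arguments combine stability with Weil's construction of a group from generic data \cite{Wei}. Rideau-Kikuchi \cite{Rid} obtained an unstable analogue. If $K$ is a separably closed valued field of finite imperfection degree, then a group interpretable in $K$ that has a definable generic embeds, definably and over the same parameters, in a group interpretable in the valued field $\Kb$.

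The proof in \cite{Rid} has two halves. In the first, each element of the group is replaced by the infinite tuple of its Hasse derivatives, which produces a pro-definable group chunk in $\Kb$. Three results of Hrushovski and Rideau-Kikuchi \cite[Propositions 3.15, 3.4 and 3.16]{HR} then turn the chunk into a pro-definable group, write that group as a limit of definable groups, and extend a generic morphism to a global one. The recent embedding theorem for fields with generic derivations \cite{PPR} goes through the same three results. The second half shows that definable types of $K$ induce definable types of $\Kb$. It uses an induction involving families of balls, the density of definable types and the model theory of the pair $(\Kb,K)$ from \cite{HKR}, and a theorem of Rideau and Simon on NIP theories \cite{RS}.

The purpose of this note is to replace each half by an elementary argument. For the first, the group acts on the germs of functions along an invariant filter. One averaging operation, used twice, gives an invariant definable set of germs and then a definable group of permutations of that set. No group chunk or pro-definable group is needed, and the embedding is a morphism because it comes from an action. For the second, an externally definable set is open and closed on a Zariski open part of any variety, so on that part it can be recovered from its $K$-points. From the model theory of $K$ and $\Kb$ we quote only elimination of quantifiers, elimination of imaginaries and the description of definable closure, on which \cite{Rid} also rests.

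Several ideas are borrowed. The plan of intersecting the translates of the generic, passing to the reduct and descending with the Frobenius is that of \cite{Rid}, and the finiteness argument for translates comes from \cite[Section 3]{HR}. Germs of translations are the basis of the Weil--Hrushovski construction. The averaging operation is Vaught's transform \cite{Vau}, and its second use below follows Hrushovski's proof that a type-definable group in a stable theory lies in a definable one \cite{Hru}. The use of $p$-components and of smooth $K$-points is modelled on Hong's density theorem, see \cite{Hon} and \cite[Section 3]{HKR}.

Section~\ref{sec:filters} contains an abstract embedding criterion. Section~\ref{sec:closure} compares definable functions and types in $K$ and in $\Kb$. The theorem is deduced in Section~\ref{sec:groups}.

\section{Invariant filters}
\label{sec:filters}

Let $G$ be an abstract group and let $\mu$ be a proper filter of subsets of $G$ that is invariant under left translation. We write $\almost{x}\phi(x)$ if $\{x\in G\mid\phi(x)\}\in\mu$.

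\begin{definition}[Vaught transform]
If $G$ acts on the right on a set $Z$ and $X\subseteq Z$, let
\[X^{*}:=\{z\in Z\mid\almost{y}zy\in X\}.\]
\end{definition}

\begin{lemma}\label{vaught}
The set $X^{*}$ is $G$-invariant, is contained in $XG$, and contains every orbit that is contained in $X$.
\end{lemma}

\begin{proof}
Invariance follows from $\{y\mid zgy\in X\}=g^{-1}\{y\mid zy\in X\}$. The other two assertions hold because $\emptyset\notin\mu$ and $G\in\mu$.
\end{proof}

Now let $N$ be an $\LL$-structure that eliminates imaginaries, and let $A\subseteq N$. Suppose that each $x\in G$ comes with a possibly infinite tuple $\nabla x$ from a fixed product of sorts of $N$. A formula or definable function applied to $\nabla x$ involves only finitely many of its coordinates.

\begin{proposition}\label{criterion}
Assume that:
\begin{enumerate}
\item some finite subtuple $\iota(x)$ of $\nabla x$ is an injective function of $x$;
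\item each coordinate of $\nabla(xy)$ is given by a total $\LL(A)$-definable function of $(\nabla x,\nabla y)$;
\item for each $\LL(A)$-formula $\phi$, the set of tuples $t$ in $N$ such that $\almost{x}\phi(\nabla x,t)$ is $\LL(A)$-definable.
\end{enumerate}
Then there are an $\LL(A)$-definable group $H$ and an $\LL(A)$-definable function $F$ such that $g\mapsto F(\nabla g)$ is an injective morphism $G\to H$.
\end{proposition}

\begin{proof}
In this proof, ``definable'' means $\LL(A)$-definable in $N$, and quotients by definable equivalence relations are identified with definable sets. By (ii) and (iii), for each $\LL(A)$-formula $\phi$ there is an $\LL(A)$-formula $\psi$ such that, for all $g\in G$ and all $t$ in $N$,
\begin{equation}\label{translate}
\almost{x}\phi(\nabla(gx),\nabla x,t)\iff\psi(\nabla g,t).
\end{equation}

\emph{Step 1: a faithful action on a definable set.}
Let $S$ be the product of sorts in which $\iota$ takes its values. Let $Z$ be the set of germs $[f]$ of arbitrary maps $f:G\to S$, where two maps have the same germ if they agree on a set in $\mu$. As $\mu$ is invariant, $G$ acts on $Z$ on the right by $[f]g:=[x\mapsto f(gx)]$.

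Call a subset of $Z$ a \emph{family} if it has the form $\{[f_t]\mid t\in T\}$, where $f_t(x)=f(t,\nabla x)$ and $f$ and $T$ are definable. If $X$ is a family, then $XG$ is contained in a family. Indeed, by (ii), $f_t(gx)$ is a definable function of $(t,\nabla g,\nabla x)$, and we may treat the coordinates of $\nabla g$ that occur as further parameters. Starting from the family $\{[\iota]\}$, we thus find families
\[X=\{[f_t]\mid t\in T\}\supseteq[\iota]G\qquad\text{and}\qquad X'=\{[f'_u]\mid u\in T'\}\supseteq XG.\]

Let $\Omega:=X^{*}$. By Lemma~\ref{vaught}, $\Omega$ is $G$-invariant and $[\iota]\in\Omega\subseteq X'$. For $u,w\in T'$ and $g\in G$, we have
\begin{align*}
[f'_u]\in\Omega&\iff\almost{y}(\exists t\in T)\,\almost{x}f'_u(yx)=f_t(x),\\
[f'_u]=[f'_w]&\iff\almost{x}f'_u(x)=f'_w(x),\\
[f'_u]g=[f'_w]&\iff\almost{x}f'_u(gx)=f'_w(x).
\end{align*}
By \eqref{translate} and (iii), the first two conditions are definable, so $\Omega$ is a definable set. The third is a formula in $(\nabla g,u,w)$. So there is a definable family $(R_s)_s$ of binary relations on $\Omega$ such that $R_{\nabla g}$ is the graph of $\omega\mapsto\omega g$. The action is faithful: if $[\iota]g=[\iota]$, then $\iota(gx)=\iota(x)$ for some $x$, and $g=1$ by (i).

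\emph{Step 2: a definable group of permutations.}
Identify $G$ with its image in the group $\Sym(\Omega)$ of all permutations of $\Omega$, acting on the right. Let $P$ be the set of those $R_s$ that are permutations, so that $G\subseteq P$. The products of two elements of $P$ form a definable family $PP$ of permutations. We may therefore view $PP$ as a definable set, and equalities between products of its elements are definable conditions.

Let $G$ act on $\Sym(\Omega)$ by right multiplication, and put
\[Y:=P^{*}\qquad\text{and}\qquad H:=\{\sigma\in\Sym(\Omega)\mid Y\sigma=Y\}.\]
By Lemma~\ref{vaught}, $Y$ is $G$-invariant and $1\in Y\subseteq PG\subseteq PP$. It is cut out of $PP$ by the condition $\almost{y}\sigma R_{\nabla y}\in P$, so it is definable by (iii). Its stabilizer $H$ is a group containing $G$. Since $1\in Y$, we have $H\subseteq Y$, so $H$ and its group law are definable. Finally, the inclusion of $G$ in $H$ is $g\mapsto R_{\nabla g}$, which is a definable function of $\nabla g$.
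\end{proof}

\begin{remark}
Proposition~\ref{criterion} can also replace the group chunk argument of \cite{PPR}. In that setting its hypotheses follow from \cite[Corollary 1.4, Lemmas 2.3 and 2.4]{PPR}.
\end{remark}

\section{Passing to the algebraic closure}
\label{sec:closure}

From now on, $\LL$ is the geometric language of valued fields, Morleyized so that the theory $\ACVF$ of algebraically closed non-trivially valued fields eliminates quantifiers. In this language $\ACVF$ eliminates imaginaries \cite[Theorem 1.0.1]{HHM}. Each sort other than the field is the quotient of some $\mathrm{GL}_n$ by an open subgroup. Topological terms refer to the valuation topology unless we say ``Zariski''.

Fix a prime $p$ and an integer $e\geq0$. The language $\LD$ extends $\LL$ by symbols for $e$ commuting iterative Hasse derivations $(\partial_{j,i})_{i\geq0}$, where $1\leq j\leq e$. For $q$ a power of $p$, write $K^{(q)}$ for the field of $q$-th powers of $K$. The models of the $\LD$-theory $\SCVH$ are the separably closed non-trivially valued fields $K$ of characteristic $p$ with such derivations, in which $[K:K^{(p)}]=p^e$ and $K^{(p)}$ is the common kernel of the $\partial_{j,1}$.

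Let $M\models\SCVH$ be sufficiently saturated and homogeneous, with valued field $(K,v)$, and let $A\leq M$ be a small substructure. Let $N\models\ACVF$ be the algebraic closure of $M$, with field $\Kb$. We evaluate $\LL$-formulas in $N$ and $\LD$-formulas in $M$. For a tuple $x$ in $M$, let $\nabla x$ consist of $x$ and all the derivatives $\partial_{1,i_1}\cdots\partial_{e,i_e}$ of its field coordinates. Any finitely many of these operators are $K^{(q)}$-linear for large $q$.

\begin{theorem}[{\cite[Section 2, Corollary 4.20 and Proposition 5.5]{HKR}}]\label{facts}\leavevmode
\begin{enumerate}
\item Every $\LD$-formula whose free variables $x$ are in the field sort is equivalent to $\theta(\nabla x)$, for some quantifier-free formula $\theta$ of the language of valued fields.
\item $\SCVH$ eliminates imaginaries.
\item For every substructure $C\leq M$, we have $\dcl_{\LD}(C)\subseteq\dcl_{\LL}(C)$.
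\end{enumerate}
\end{theorem}

We also use the following standard algebraic facts. A \emph{variety} is an irreducible Zariski closed subset of some $\Kb^r$. It is \emph{defined over $K$} if its ideal is generated by polynomials over $K$.

\begin{remark}\label{algebra}\leavevmode
\begin{enumerate}
\item The field $K$, and hence each $K^{(q)}$, is dense in $\Kb$ (see \cite{Hon}). So $M$ and $N$ differ only in the field sort.
\item Let $\Fr$ raise the field coordinates of a tuple to the $p$-th power and fix the others. It is an $\LL$-definable bijection, and every finite tuple of $N$ is sent into $M$ by some power of $\Fr$. By quantifier elimination in $\ACVF$, the trace on $M$ of an $\LL(N)$-definable set is therefore $\LD(M)$-definable. Also, automorphisms of $M$ extend uniquely to $N$.
\item A variety whose $K$-points are Zariski dense is defined over $K$: expand a polynomial that vanishes on it in a basis of $\Kb$ over $K$.
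\item If a variety is defined over $K$, then its $K$-points are dense in its smooth locus, and hence Zariski dense. Indeed, near a smooth point some coordinate projection to $\Kb^d$ is \'etale, so it is a local homeomorphism by the implicit function theorem. The nearby points above $K^d$ are separably algebraic over $K$, so they are $K$-points.
\end{enumerate}
\end{remark}

\begin{lemma}\label{descent}
An $\LL(N)$-definable set that is invariant under $\Aut(M/A)$ is $\LL(A)$-definable.
\end{lemma}

\begin{proof}
The set has a code in $N$, which we can move into $M$ by a power of $\Fr$. This code is fixed by $\Aut(M/A)$, so it lies in $\dcl_{\LD}(A)\subseteq\dcl_{\LL}(A)$.
\end{proof}

A subset of $\Kb^r$ is \emph{externally definable} if it is the trace of a set definable, with parameters, in an elementary extension of $N$.

\begin{lemma}\label{clopen}
Let $W\subseteq\Kb^r$ be a variety and let $E\subseteq\Kb^r$ be externally definable. There is a non-empty Zariski open $U\subseteq W$ such that $E\cap U$ is open and closed in $U$.
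\end{lemma}

\begin{proof}
By quantifier elimination, $E$ is a Boolean combination of conditions $v(P(t))\leq v(Q(t))$, where $P$ and $Q$ are polynomials over a valued field extending $\Kb$. It suffices to show that, for each such polynomial $P$, the function $v\circ P$ is locally constant on a non-empty Zariski open subset of $W$.

We may assume that $P$ does not vanish identically on $W$. On $W$, write $P=\sum_{i=1}^kc_iP_i$, where the $P_i\in\Kb[t]$ are linearly independent as functions on $W$. After scaling and reordering, $c_1=1$ and $v(c_i)\geq0$ for all $i$. Then
\[I:=\Big\{\lambda\in\Kb^k\ \Big|\ v\Big(\sum_ic_i\lambda_i\Big)>\gamma\text{ for all }\gamma\in v(\Kb^{\times})\Big\}\]
is a $\Kb$-subspace that does not contain $(1,0,\ldots,0)$. The vectors $(P_i(t))_i$, for $t\in W$, span $\Kb^k$. So the Zariski open set $U:=\{t\in W\mid(P_i(t))_i\notin I\}$ is non-empty.

Let $t\in U$ and choose $\gamma\in v(\Kb^{\times})$ with $v(P(t))\leq\gamma$. For $t'\in W$ close enough to $t$, we have $v(P_i(t')-P_i(t))>\gamma$ for all $i$, and hence $v(P(t'))=v(P(t))$.
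\end{proof}

The next lemma is the uniform version of Theorem~\ref{facts}(iii). Its proof consists mostly in extending Theorem~\ref{facts}(i) to the geometric sorts.

\begin{lemma}\label{functions}
Every $\LD(A)$-definable function $h$ has the form $h(x)=F(\nabla x)$, where $F$ is a total $\LL(A)$-definable function.
\end{lemma}

\begin{proof}
We first show that every $\LD(A)$-formula $\chi(x,s)$, with $x$ in the field sort and $s$ in the other sorts, is equivalent to an $\LL(A)$-formula in $(\nabla x,s)$. Treating parameters as variables, we may assume that $\chi$ has none. Let $\rho$ be the canonical projection from a product of groups $\mathrm{GL}_n$, seen as an open subset of $\Kb^l$, onto the sorts of $s$. By Theorem~\ref{facts}(i), $\chi(x,\rho(y))$ is equivalent to some $\theta(\nabla x,\delta y)$, where $\delta y$ is a finite subtuple of $\nabla y$ containing $y$.

The set $\delta(K^l)$ is a $K^{(q)}$-vector space for some $q$, so it is dense in its $\Kb$-span $\Lambda$. By Lemma~\ref{descent}, $\Lambda$ is $\LL(A)$-definable. Fix $x$ and $s$, and let $\Lambda_s$ be the non-empty open subset of $\Lambda$ lying above $\rho^{-1}(s)$. The formula $\theta(\nabla x,z)$ has the same truth value as $\chi(x,s)$ at every point $z=\delta y$ of $\Lambda_s$. By Lemma~\ref{clopen}, it has that truth value on a dense open subset of $\Lambda_s$. So $\chi(x,s)$ holds if and only if $\theta(\nabla x,z)$ holds on some non-empty open subset of $\Lambda_s$. This is an $\LL(A)$-condition on $(\nabla x,s)$.

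Now consider $h$. By Theorem~\ref{facts}(iii) and compactness, its domain is covered by finitely many sets $\{x\mid h(x)=F_i(\nabla x)\}$, with $F_i$ total and $\LL(A)$-definable. We have just seen that these sets are defined by $\LL(A)$-formulas in $\nabla x$, so we can define $F$ by cases.
\end{proof}

Let $\pp(x)$ be a complete $\LD$-type over $M$ and let $\phi$ be an $\LL(A)$-formula. By Remark~\ref{algebra}(ii), $\phi(\nabla x,t)$ is an $\LD(M)$-definable condition on $x$ for every tuple $t$ in $N$. So we can ask whether it belongs to $\pp$.

\begin{proposition}\label{types}
If $\pp$ is definable, then the set $B_\phi$ of tuples $t$ in $N$ such that $\phi(\nabla x,t)\in\pp$ is $\LL(N)$-definable.
\end{proposition}

\begin{proof}
Every product of sorts is a definable image of some $\Kb^m$, so we may assume that $t$ ranges over $\Kb^m$. If $a$ realizes $\pp$ in $M'\succcurlyeq M$, then $t\in B_\phi$ if and only if $\phi(\nabla a,t)$ holds in the algebraic closure of $M'$. Hence $B_\phi$ is externally definable.

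We prove by induction on $\dim V$ that $B_\phi\cap V$ is $\LL(N)$-definable, for every $\phi$ and every Zariski closed $V\subseteq\Kb^m$. The empty case is trivial, and we may assume that $V$ is a variety. Replacing $V$ by $\Fr^k(V)$ and $\phi$ by $\phi(\nabla x,\Fr^{-k}(t))$ for some large $k$, we may also assume that $V$ is defined over $K$.

Since $\pp$ is definable, Theorem~\ref{facts}(i) gives an $\LL(K)$-formula $\theta$ such that $B_\phi\cap K^m$ is defined by $\theta(\nabla t)$. Choose $q$ such that the operators occurring there are $K^{(q)}$-linear, and a basis $b_1,\ldots,b_r$ of $K^m$ over $K^{(q)}$. Define
\[\pi:\Kb^r\to\Kb^m,\quad y\mapsto\sum_jy_j^q\,b_j,\qquad\text{and}\qquad Y:=\Big\{y\in\Kb^r\ \Big|\ \theta\Big(\sum_jy_j^q\,\nabla b_j\Big)\Big\}.\]
Then $\pi(K^r)=K^m$, and the $\LL(N)$-definable set $Y$ has the same $K$-points as $\pi^{-1}(B_\phi)$. The symmetric difference $E$ of these two sets is thus externally definable and has no $K$-point.

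The polynomial map $\pi$ sends $\pi^{-1}(V)\cap K^r$ onto $V\cap K^m$, which is Zariski dense in $V$. So some irreducible component $W$ of the Zariski closure of $\pi^{-1}(V)\cap K^r$ dominates $V$. The $K$-points of $W$ are Zariski dense in $W$, so $W$ is defined over $K$. By Lemma~\ref{clopen}, there is a smooth non-empty Zariski open $U\subseteq W$ such that $E\cap U$ is open in $U$. Since $E$ has no $K$-point, $E\cap U$ is empty by Remark~\ref{algebra}(iv). Therefore
\[B_\phi\cap\pi(U)=\pi(Y\cap U),\]
which is $\LL(N)$-definable. By Chevalley's theorem, $V\setminus\pi(U)$ lies in a Zariski closed subset of $V$ of smaller dimension, to which the induction hypothesis applies.
\end{proof}

\section{Groups with definable generics}
\label{sec:groups}

We keep the notation of Section~\ref{sec:closure}. In particular, as in \cite{Rid}, generic types are taken over the saturated model $M$, and $A$ is small.

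\begin{definition}[$d$-generic type]
Let $G$ be an $\LD(A)$-interpretable group. A type $\pp$ over $M$ concentrating on $G$ is \emph{$d$-generic over $A$} if each of its left translates $g\pp$, for $g\in G(M)$, is $\LD(A)$-definable.
\end{definition}

\begin{theorem}[\cite{Rid}]\label{main}
Let $A\leq M\models\SCVH$. If an $\LD(A)$-interpretable group $G$ has a complete $d$-generic type over $A$, then there are a group $H$, which is $\LL(A)$-definable in the algebraic closure $N$ of $M$, and an injective $\LD(A)$-definable group morphism $f:G(M)\to H(M)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{facts}(ii), we may assume that $G=G(M)$ is $\LD(A)$-definable. Let $\pp$ be the given $d$-generic. Let $\mu$ be the filter on $G$ generated by the $\LD(M)$-definable subsets of $G$ that belong to every translate $g\pp$. It is proper and invariant under left translation.

We check the hypotheses of Proposition~\ref{criterion}. Hypothesis (i) holds with $\iota(x)=x$, and (ii) follows from Lemma~\ref{functions}. For (iii), fix an $\LL(A)$-formula $\phi$. The set to be defined is $\bigcap_{g\in G}B_g$, where
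\[B_g:=\{t\text{ in }N\mid\phi(\nabla x,t)\in g\pp\}=\{t\text{ in }N\mid\phi(\nabla(gx),t)\in\pp\}.\]
By (ii), $\phi(\nabla(gx),t)$ is an $\LL(A)$-formula in $(\nabla x,\nabla g,t)$. So Proposition~\ref{types} gives a single $\LL(N)$-formula $\psi$ such that $\psi(\nabla g,t)$ defines $B_g$ for every $g$. Since $g\pp$ is $\LD(A)$-definable, $B_g$ is invariant under $\Aut(M/A)$, and hence $\LL(A)$-definable by Lemma~\ref{descent}. The equivalence relation $B_g=B_h$ on $G$ therefore has at most $|A|+\aleph_0$ classes. It is expressed by an $\LL(N)$-formula in $(\nabla g,\nabla h)$, so it is $\LD(M)$-definable, and by saturation it has finitely many classes. Thus $\bigcap_gB_g$ is a finite intersection of $\LL(A)$-definable sets, which proves (iii).

We obtain an $\LL(A)$-definable group $H$ and an injective morphism $g\mapsto F(\nabla g)$ from $G$ to $H(N)$, where $F$ is $\LL(A)$-definable. The $\LD(A)$-definable sets $\{g\in G\mid\Fr^k(F(\nabla g))\text{ lies in }M\}$ increase with $k$ and cover $G$. By saturation, one of them equals $G$. For that $k$, replace $H$ by $\Fr^k(H)$ with the transported group law, and let $f(g):=\Fr^k(F(\nabla g))$.
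\end{proof}

\begin{remark}
It is enough that $\pp$ be $d$-generic over $\acl_{\LD}(A)$. In that case, define $\mu$ using all the $\Aut(M/A)$-conjugates of the types $g\pp$. The argument above shows that the sets $B_g$ are finite in number and definable over $\acl_{\LD}(A)$, so they have finitely many conjugates. The set in (iii) is the intersection of these conjugates, and it is $\LL(A)$-definable by Lemma~\ref{descent}.
\end{remark}

It is asked in \cite{Rid} whether $f$-generics suffice in Theorem~\ref{main}, and whether the embedding can be chosen surjective. The proof above answers neither question. However, it uses the generic type only to construct $\mu$, so a positive answer to the following would remove the genericity hypothesis altogether.

\begin{question}
Does every $\LD(A)$-definable group carry a proper left-invariant filter that satisfies hypothesis (iii) of Proposition~\ref{criterion}?
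\end{question}

\begin{thebibliography}{HHM06}

\bibitem[BD02]{BD} E. Bouscaren and F. Delon, \emph{Groups definable in separably closed fields}, Trans. Amer. Math. Soc. 354 (2002), 945--966.

\bibitem[HHM06]{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006), 175--236.

\bibitem[HKR18]{HKR} M. Hils, M. Kamensky and S. Rideau, \emph{Imaginaries in separably closed valued fields}, Proc. London Math. Soc. (3) 116 (2018), 1457--1488; arXiv:1612.02142. Results are numbered as they are cited in \cite{Rid}.

\bibitem[Hon13]{Hon} J. Hong, \emph{Immediate expansions by valuation of fields}, PhD thesis, McMaster University, 2013.

\bibitem[Hru90]{Hru} E. Hrushovski, \emph{Unidimensional theories are superstable}, Ann. Pure Appl. Logic 50 (1990), 117--138.

\bibitem[HR19]{HR} E. Hrushovski and S. Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. 25 (2019), article 47.

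\bibitem[Pil97]{Pil} A. Pillay, \emph{Some foundational questions concerning differential algebraic groups}, Pacific J. Math. 179 (1997), 179--200.

\bibitem[PPR25]{PPR} A. Pillay, F. Point and S. Rideau-Kikuchi, \emph{On groups definable in geometric fields with generic derivations}, arXiv:2503.13242.

\bibitem[Rid21]{Rid} S. Rideau-Kikuchi, \emph{A short note on groups in separably closed valued fields}, Ann. Pure Appl. Logic 172 (2021), 102943. We refer to the version of December 2016, arXiv:1612.02165.

\bibitem[RS17]{RS} S. Rideau and P. Simon, \emph{Definable and invariant types in enrichments of NIP theories}, J. Symb. Log. 82 (2017), 317--324.

\bibitem[Vau74]{Vau} R. Vaught, \emph{Invariant sets in topology and logic}, Fund. Math. 82 (1974), 269--294.

\bibitem[Wei55]{Wei} A. Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. 77 (1955), 355--391.

\end{thebibliography}

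\end{document}
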